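\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The inverse Monge--Amp\`ere flow via envelopes]{A short proof of existence and convergence for the inverse Monge--Amp\`ere flow on klt Fano varieties}
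\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Darvas and Liu proved that the inverse Monge--Amp\`ere flow on a klt $\mathbb Q$-Fano variety has a unique solution for all time, which converges in $L^1$ exactly when a K\"ahler--Einstein metric exists. We give a simpler proof. Existence rests on the maximum principle and the elliptic $L^\infty$ estimate. Uniqueness and convergence both follow from one inequality for the energy of rooftop envelopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is an $n$-dimensional klt $\mathbb Q$-Fano variety: it is normal and projective, its singularities are klt, and $-K_X$ is an ample $\mathbb Q$-Cartier divisor. Choose $r$ with $-rK_X$ very ample, and let $\omega\in c_1(X)$ be $1/r$ times the Fubini--Study form of an associated embedding. With $\ddc=\frac{i}{2\pi}\partial\bar\partial$, put
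\[
\cH_\omega:=\{u\in C^\infty(X):\ \omega_u:=\omega+\ddc u>0\},\qquad V:=\int_X\omega^n .
\]
As usual, a smooth function on $X$ is locally the restriction of a smooth function on the ambient space. The set of $\omega$-psh functions is written $\PSH_\omega$.

A K\"ahler--Einstein (KE) metric on $X$ is a current $\omega_u$, with $u\in\PSH_\omega$ continuous on $X$ and smooth on $X_\reg$, such that $\Ric(\omega_u)=\omega_u$ on $X_\reg$. By \cite{BBEGZ19}, the KE potentials are the minimizers of the Ding functional \cite{Din88}
\[
D(u):=L(u)-E(u),\qquad L(u):=-\log\int_Xe^{-u}\mu ,
\]
where $E$ is the Monge--Amp\`ere energy and $\mu$ is the adapted measure. The gradient flow of $D$ for the Mabuchi metric is the inverse Monge--Amp\`ere (MA) flow, introduced on Fano manifolds by Collins--Hisamoto--Takahashi \cite{CHT22}. On $X$, one looks for
\begin{equation}\label{eq:class}
u\in C^\infty_xC^1_t\bigl(X_\reg\times(0,\infty)\bigr)\cap C\bigl(X\times[0,\infty)\bigr)\cap C^0_xC^{0,1}_t\bigl(X\times(0,\infty)\bigr)
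\end{equation}
with $u_t:=u(\cdot,t)\in\PSH_\omega$ for all $t$, and
\begin{equation}\label{eq:flow}
\frac1V(1-\dot u)\,\omega_u^n=e^{-u+L(u)}\mu\quad\text{on }X_\reg\times(0,\infty),\qquad u|_{t=0}=u_0 .
\end{equation}
The subscripts in \eqref{eq:class} refer to regularity in space and in time. The last condition means that $u$ is Lipschitz in $t$, uniformly in $x\in X$, on each compact subinterval of $(0,\infty)$. In particular $\dot u\in L^\infty_{\rm loc}(X\times(0,\infty))$.

The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Chu--Darvas--Liu {\cite[Theorem 1.1]{CDL26}}]\label{thm:main}
Let $u_0\in\cH_\omega$.

\noindent(i) (existence) The problem \eqref{eq:class}--\eqref{eq:flow} has exactly one solution $u$.

\noindent(ii) (convergence) A KE metric exists on $X$ if and only if, as $t\to\infty$, the potentials $u_t$ converge in $L^1(X)$ to some $u_\infty\in\PSH_\omega\cap C^0(X)$. When this happens, $\omega_{u_\infty}$ is a KE metric, smooth on $X_\reg$.
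\end{theorem}

The only earlier proof known to us is that of \cite{CDL26}. As in that paper, we obtain existence by perturbing the flow on a resolution (Section~\ref{sec:existence}). The difference is that we choose the perturbation so that $1-\dot u$ has a uniform positive lower bound at time zero, which is possible because $\omega^n\le C\mu$. The minimum principle of \cite{CHT22} then shows that every time slice solves an elliptic Monge--Amp\`ere equation with $L^p$ density. Boundedness and continuity follow from the elliptic theory. This removes the auxiliary flows, De Giorgi iteration, stability estimates and negative moment bounds of \cite[Section~4]{CDL26}. The separate long time existence theorem of \cite[Section~3]{CDL26} is also not needed. We keep two maximum principle arguments from \cite{CDL26}, for the speed and for the Laplacian, and prove them in full.

For uniqueness and convergence, \cite{CDL26} identifies the flow with a minimizing movement in the $\mathrm{CAT}(0)$ space $(\cE^2,d_2)$. It then applies the theory of gradient flows and of weak convergence in such spaces. We use none of this. For bounded potentials $a,b$ of energy zero we consider
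\[
Q(a,b)=\int_{\mathbb R}\Bigl(\min(0,\tau)-E\bigl(P(a,b+\tau)\bigr)\Bigr)\,d\tau ,
\]
where $P$ is the rooftop envelope. Concavity of $E$ and Berndtsson's convexity theorem \cite{Ber15} give directly
\[
Q(u_t,b)-Q(u_s,b)\le(t-s)\bigl(D(b)-D(u_t)\bigr),\qquad 0\le s\le t,
\]
along any solution with $E(u_0)=0$. Both uniqueness and convergence follow from this inequality (Section~\ref{sec:convergence}).

The quantity $Q$ plays the role of $\frac12d_2^2$. It is suggested by the Legendre duality between geodesics and rooftop envelopes \cite{DR16,Dar17} and by Darvas' formula for the metric $d_1$ \cite{Dar15}. On Fano manifolds, the corresponding inequality for $d_2$ goes back to \cite{CHT22}; see also \cite{Xia21}. In that setting, Yao \cite{Yao26} and Klemyatin \cite{Kle26} have recently shown that the convergence to a KE metric is smooth. Their results are not used here.

\section{Preliminaries}

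\subsection{The resolution}
Fix a log resolution $\pi:Y\to X$, obtained by blowing up centres that lie over the singular locus. Let $Z$ be its exceptional divisor. We identify $Y\setminus Z$ with $X_\reg$, and keep the same names for objects pulled back from $X$. Pullback identifies the $\omega$-psh functions on $X$ and on $Y$, together with their $L^1$ topologies \cite[\S1.1]{BBEGZ19}.

Some effective $\mathbb Q$-divisor $F$ with support $Z$ makes $-\pi^*K_X-F$ ample. Hence there are a K\"ahler form $\omega_Y$ and a function $\psi\in C^\infty(X_\reg)$ with
\begin{equation}\label{eq:psi}
\psi\le0,\qquad \psi\to-\infty\text{ along }Z,\qquad \omega+\ddc\psi\ge\omega_Y\text{ on }X_\reg .
\end{equation}
Write $rK_Y=\pi^*(rK_X)+Z_+-Z_-$, where $Z_\pm$ are effective, are supported in $Z$, and share no component. Let $\sigma_\pm$ be sections defining $Z_\pm$, measured in smooth Hermitian metrics. The klt condition says that $|\sigma_-|^{-2/r}\in L^{p_0}(\omega_Y^n)$ for some $p_0>1$.

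\subsection{Facts from pluripotential theory}
For $\eps\in[0,1]$ put $\omega_\eps:=\omega+\eps\omega_Y$ and $V_\eps:=\int_Y\omega_\eps^n$. Let $\cB_\eps$ be the set of bounded $\omega_\eps$-psh functions on $Y$. For $a\in\cB_\eps$, the probability measure $\MA_\eps(a):=V_\eps^{-1}(\omega_\eps+\ddc a)^n$ puts no mass on $Z$. The energy $E_\eps$ is the primitive of $\MA_\eps$ with $E_\eps(0)=0$. It is nondecreasing, satisfies $E_\eps(a+c)=E_\eps(a)+c$ for constants $c$, and obeys
\begin{gather}
\int(a-b)\MA_\eps(a)\le E_\eps(a)-E_\eps(b)\le\int(a-b)\MA_\eps(b),\label{eq:concave}\\
\int(a-b)\MA_\eps(b)\le(n+1)\bigl(E_\eps(a)-E_\eps(b)\bigr)\quad\text{if }a\ge b.\label{eq:ordered}
\end{gather}
We drop the index when $\eps=0$. The energy $E$ extends to a nondecreasing, $L^1$-upper semicontinuous function on $\PSH_\omega$, and $\cE^1:=\{E>-\infty\}$. Subsets of $\PSH_\omega$ that are bounded in $L^1$ are relatively compact and uniformly bounded above. See \cite[Section~1]{BBEGZ19} for these facts.

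For $f$ bounded and upper semicontinuous, $P_\eps(f)$ denotes the largest $\omega_\eps$-psh function below $f$. The rooftop envelope of $a,b\in\cB$ is $P(a,b):=P(\min(a,b))$. We use the following standard results.

\begin{theorem}\label{thm:facts}
Let $\eps\in[0,1]$. The constants below do not depend on $\eps$.
\begin{enumerate}
\item[(a)] \cite[Theorem 2.7]{DDL23} If $f$ is bounded, upper semicontinuous and quasi-continuous, then $\MA_\eps(P_\eps(f))$ is carried by $\{P_\eps(f)=f\}$. Bounded quasi-psh functions and their minima are such functions.
\item[(b)] \cite{GZ17,DDL23} If $a\le b$ in $\cB_\eps$, then $\MA_\eps(a)\le\MA_\eps(b)$ on $\{a=b\}$.
\item[(c)] \cite{Tia87} There are $\alpha,C>0$ with $\int_Ye^{-\alpha(a-\sup a)}\omega_Y^n\le C$ for all $\omega_1$-psh $a$, and hence for all $a\in\cB_\eps$.
\item[(d)] \cite{Kol98,EGZ09}, \cite[Theorem 4.1, Remark 4.5]{BEGZ10} If $a\in\cB_\eps$ and $\MA_\eps(a)=f\omega_Y^n$ with $\|f\|_{L^p}\le A$ and $p>1$, then $\sup a-\inf a\le C(p,A)$.
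\item[(e)] \cite{EGZ09}, \cite[Lemma 1.5]{BBEGZ19} If $a\in\cB$ and $\MA(a)=f\omega_Y^n$ with $f\in L^p$ and $p>1$, then $a$ is continuous on $X$.
\end{enumerate}
\end{theorem}

The next proof is a variant of an envelope argument of Di Nezza--Guedj--Lu \cite{DGL21}.

\begin{lemma}[Uniform integrability]\label{lem:skoda}
Given $\lambda,B>0$, there is a constant $C$ such that $\int_Ye^{-\lambda a}\omega_Y^n\le C$ whenever $\eps\in[0,1]$, $a\in\cB_\eps$, $a\le B$ and $E_\eps(a)\ge-B$.
\end{lemma}

\begin{proof}
After a translation we may assume $a\le0$. Put $k:=\max(1,\lambda/\alpha)$ and $b:=P_\eps(ka)$. Then $b/k\in\cB_\eps$, $b/k\le a$ and $\MA_\eps(b)\le k^n\MA_\eps(b/k)$. By Theorem~\ref{thm:facts}(a),(b), the measure $\MA_\eps(b)$ is carried by $\{b=ka\}$ and is at most $k^n\MA_\eps(a)$. With \eqref{eq:ordered} this gives
\[
\sup b\ge\int b\,\MA_\eps(b)\ge k^{n+1}\int a\,\MA_\eps(a)\ge(n+1)k^{n+1}E_\eps(a).
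\]
Since $e^{-\lambda a}\le e^{-\alpha b}$, Theorem~\ref{thm:facts}(c) finishes the proof.
\end{proof}

\subsection{The adapted measure and the Ding functional}
If $\eta$ is a local generator of $rK_X$, then $\mu$ is locally a smooth positive multiple of $|\eta\wedge\bar\eta|^{1/r}$, chosen so that $\Ric\,\mu=\omega$. For suitable Hermitian metrics we therefore have
\[
\mu=|\sigma_+|^{2/r}|\sigma_-|^{-2/r}\,\omega_Y^n .
\]
The following comparison is well known; compare \cite{EGZ09,GT23}.

\begin{lemma}\label{lem:volume}
We have $\omega^n\le C|\sigma_+|^{2/r}\omega_Y^n$ on $Y$. In particular $\omega^n\le C\mu$.
\end{lemma}

\begin{proof}
In a local embedding of $X$ in $\mathbb C^N$, we have $\omega^n\le C\sum_{|I|=n}|dz_I\wedge\overline{dz_I}|$. On $X_\reg$ write $(dz_I)^{\otimes r}=f_I\eta$. By normality, $f_I$ extends holomorphically across the singular locus. So the divisor of $(\pi^*dz_I)^{\otimes r}$, if this section is nonzero, is at least $Z_+-Z_-$. This divisor is also effective, because $\pi^*dz_I$ is holomorphic. Hence it is at least $Z_+$.
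\end{proof}

Let $\mu_a:=e^{-a+L(a)}\mu$, which is a probability measure. We need two results about $D$.

\begin{theorem}\label{thm:ding}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem 4.8, Lemma 3.6]{BBEGZ19} A function $\phi\in\cE^1$ minimizes $D$ on $\cE^1$ if and only if $\omega_\phi$ is KE. In that case $\phi\in C^0(X)\cap C^\infty(X_\reg)$ and $\MA(\phi)=\mu_\phi$.
\item[(b)] \cite{Ber15}, \cite[Section 4, Appendix C]{BBEGZ19} Let $(\gamma_s)_{s\in[0,1]}$ be a path in $\cB$ that is Lipschitz for the sup norm. If $(x,z)\mapsto\gamma_{\mathrm{Re}\,z}(x)$ is $\omega$-psh on $X\times\{0<\mathrm{Re}\,z<1\}$, then $s\mapsto L(\gamma_s)$ is convex.
\end{enumerate}
\end{theorem}

\subsection{Solutions of the flow}

\begin{definition}
A \emph{solution} is a function $u$ as in \eqref{eq:class}, with $\omega$-psh time slices, that satisfies \eqref{eq:flow}.
\end{definition}

For a solution and $t>0$ we have the identity of measures
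\begin{equation}\label{eq:measures}
(1-\dot u_t)\MA(u_t)=\mu_{u_t}.
\end{equation}
Thus $\dot u_t<1$ and $\MA(u_t)$ is a positive volume form on $X_\reg$. Adding a constant to a solution gives another solution.

\begin{lemma}\label{lem:monotone}
Along a solution, $E(u_t)$ is constant and $L(u_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
Both are continuous for $t\ge0$ and locally Lipschitz for $t>0$. By \eqref{eq:measures}, $\int\dot u_t\MA(u_t)=0$. So \eqref{eq:concave} and dominated convergence give $E(u_{t+h})-E(u_t)\le o(|h|)$ for $h$ of either sign. The derivative of $E(u_t)$ therefore vanishes wherever it exists. Also $\frac d{dt}L(u_t)=\int\dot u_t\,\mu_{u_t}=-\int\dot u_t^2\,\MA(u_t)\le0$.
\end{proof}

\section{Long time existence}\label{sec:existence}

This section proves the existence part of Theorem~\ref{thm:main}, in the following form.

\begin{theorem}\label{thm:existence}
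For each $u_0\in\cH_\omega$ there is a solution $u$ such that, for every $T>0$,
\[
C_T^{-1}\le1-\dot u\le C_T\,t^{-n/(n+1)}\quad\text{on }X_\reg\times(0,T].
\]
\end{theorem}

\subsection{The perturbed equation}
For $\eps\in(0,1]$ set
\[
\psi_\eps^\pm:=\tfrac1r\log\bigl(|\sigma_\pm|^2+\eps^r\bigr),\qquad
\mu_\eps:=e^{\psi_\eps^+-\psi_\eps^-}\omega_Y^n,\qquad
L_\eps(a):=-\log\int_Ye^{-a}\mu_\eps .
\]
In this section, $C$ denotes a positive constant independent of $\eps$. We have $\psi^\pm_\eps\le C$, $\ddc\psi_\eps^\pm\ge-C\omega_Y$ and
\begin{equation}\label{eq:mueps}
C^{-1}\bigl(|\sigma_+|^{2/r}+\eps\bigr)\omega_Y^n\le\mu_\eps\le C|\sigma_-|^{-2/r}\omega_Y^n .
\end{equation}
In particular $C^{-1}\le\mu_\eps(Y)\le C$. Since $u_0$ is smooth on $X$, we have $0<\omega_\eps+\ddc u_0\le C\omega+\eps\omega_Y$. Lemma~\ref{lem:volume} and \eqref{eq:mueps} now give the bound for which $\mu_\eps$ was chosen:
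\begin{equation}\label{eq:initial}
\MA_\eps(u_0)\le C(\omega^n+\eps\omega_Y^n)\le C\mu_\eps .
\end{equation}

We approximate $u-t$ by the solution $v=v^\eps$ of
\begin{equation}\label{eq:perturbed}
-\dot v\,\MA_\eps(v)=e^{-v+\ell}\mu_\eps,\qquad \ell(t):=L_\eps(v_t),\qquad v_0=u_0 .
\end{equation}
The equation $-\partial_sU\,\MA_\eps(U)=e^{-U}\mu_\eps$ is local and strictly parabolic. So it has a smooth solution for a short time, starting from any K\"ahler potential. If $s(0)=0$ and $s'(t)=e^{L_\eps(U_{s(t)})}$, then $v_t=U_{s(t)}$ solves \eqref{eq:perturbed}. This change of time appears in \cite[Remark~4.15]{CDL26}. Let $v$ be a smooth solution of \eqref{eq:perturbed} on a maximal interval $[0,T_\eps)$.

\subsection{A priori estimates}
Fix $T>0$, on which $C$ may now depend. The estimates below hold for $t\in[0,T]\cap[0,T_\eps)$, and the maximum principle is applied on compact subintervals $[0,T']$. Write
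\[
w:=-\dot v>0,\qquad\omega':=\omega_\eps+\ddc v,\qquad\Delta:=\tr_{\omega'}\ddc,\qquad\cL:=\Delta-w^{-1}\partial_t .
\]
Since $v$ decreases in time, $\dot\ell\le0$. Differentiating the logarithm of \eqref{eq:perturbed} gives
\begin{equation}\label{eq:w}
\partial_t(\log w-\ell)=\Delta w+w .
\end{equation}
For any smooth function $\chi$ independent of time,
\begin{equation}\label{eq:Lv}
\cL(v-\chi)=n+1-\tr_{\omega'}(\omega_\eps+\ddc\chi).
\end{equation}

\begin{proposition}[$C^0$ estimate]\label{prop:C0}
We have $|v|+|\ell|\le C$ and $w\ge C^{-1}$.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:w} is positive at a spatial minimum of $w$. Hence $\log w-\ell$ attains its minimum at $t=0$. Since $e^\ell/w=e^v\MA_\eps(v)/\mu_\eps$, the bound \eqref{eq:initial} gives
\begin{equation}\label{eq:density}
e^\ell\le Cw,\qquad\text{that is,}\qquad\MA_\eps(v_t)\le Ce^{-v_t}\mu_\eps .
\end{equation}
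Next, $v_t\le u_0$ and $\frac d{dt}E_\eps(v_t)=-1$, so
\[
\inf u_0-T\le E_\eps(v_t)\le\sup v_t\le\sup u_0 .
\]
By Lemma~\ref{lem:skoda}, $e^{-v_t}$ is uniformly bounded in $L^\lambda(\omega_Y^n)$ for each finite $\lambda$. Fix $1<p<p_0$. By \eqref{eq:mueps}, \eqref{eq:density} and H\"older's inequality, the density of $\MA_\eps(v_t)$ is uniformly bounded in $L^p$. Theorem~\ref{thm:facts}(d) bounds the oscillation of $v_t$, and so $|v|\le C$. It follows that $|\ell|\le C$, and then \eqref{eq:density} gives $w\ge C^{-1}$.
\end{proof}

In particular, \eqref{eq:perturbed} gives
\begin{equation}\label{eq:det}
C^{-1}\mu_\eps\le w\,\omega'^n\le C\mu_\eps,\qquad\omega'^n\le C\mu_\eps .
\end{equation}
The test function in the next proof comes from \cite[Proposition 4.11]{CDL26}. It is analogous to Tso's test function for the Gauss curvature flow \cite{Tso85}.

\begin{proposition}[Speed estimate]\label{prop:speed}
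We have $w\le Ct^{-n/(n+1)}$.
\end{proposition}

\begin{proof}
By Yau's theorem \cite{Yau78}, there is a K\"ahler form $\hat\omega=\omega_\eps+\ddc\varphi$ with $\MA_\eps(\varphi)=\mu_\eps/\mu_\eps(Y)$ and $\sup\varphi=0$. Theorem~\ref{thm:facts}(d) gives $|\varphi|\le C$. Hence $\Phi:=v-\varphi+C_0$ satisfies $1\le\Phi\le C$ for a suitable uniform constant $C_0$. By \eqref{eq:det} and the inequality of arithmetic and geometric means, $\tr_{\omega'}\hat\omega\ge C^{-1}w^{1/n}$. From \eqref{eq:w}, $\dot\ell\le0$ and \eqref{eq:Lv} we obtain
\[
\cL\log w\ge-1-|\nabla\log w|_{\omega'}^2,\qquad
\cL\log\Phi=\frac{n+1-\tr_{\omega'}\hat\omega}{\Phi}-|\nabla\log\Phi|_{\omega'}^2 .
\]
The function $G:=\frac n{n+1}\log t+\log w-\log\Phi$ attains its maximum at a positive time. At that point the two gradient terms agree, so
\[
0\ge\cL G\ge-\frac1{tw}-C+C^{-1}w^{1/n}.
\]
If $tw\ge1$ there, then $w\le C$. Otherwise $tw^{(n+1)/n}\le C$. In both cases $\max G\le C$.
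\end{proof}

The Laplacian estimate follows P\u aun's method \cite{Pau08}, as do \cite[Appendix B]{BBEGZ19} and \cite[Proposition 4.13]{CDL26}.

\begin{proposition}[Laplacian estimate]\label{prop:C2}
Let $S:=\tr_{\omega_Y}\omega'$. Then $\log S\le C-\psi^-_\eps-C\psi$ on $X_\reg$. Moreover, $S\le C_\eps$ on $Y$ for some constant $C_\eps$ depending on $\eps$ and $T$.
\end{proposition}

\begin{proof}
Put $S':=\tr_{\omega'}\omega_Y$. The Aubin--Yau inequality \cite[Lemma 3.7]{Sze14} states that
\[
\Delta\log S\ge-S^{-1}\tr_{\omega_Y}\Ric(\omega')-CS'.
\]
We have $-\ddc\log w\ge w^{-1}\partial_t\omega'$, $-\ddc v\ge-\omega'$ and $\ddc\psi^+_\eps\ge-C\omega_Y$. So \eqref{eq:perturbed} gives
\[
-\Ric(\omega')\ge w^{-1}\partial_t\omega'-\omega'-\beta,\qquad\text{where }\beta:=\ddc\psi_\eps^-+C\omega_Y\ge0 .
\]
Since $\beta\le(\tr_{\omega'}\beta)\,\omega'$, it follows that $\cL(\log S+\psi_\eps^-)\ge-1-C_1S'$ with $C_1$ uniform. Set $A:=C_1+1$ and
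\[
H:=\log S+\psi_\eps^--A(v-\psi).
\]
By \eqref{eq:psi} and \eqref{eq:Lv}, we have $\cL H\ge S'-C$ on $X_\reg$, and $H$ attains its maximum over $X_\reg\times[0,T']$. If this happens at $t=0$, then $H\le C$. Otherwise $S'\le C$ at the maximum point. There \eqref{eq:det} gives
\[
S\le n\,(S')^{n-1}\,\frac{\omega'^n}{\omega_Y^n}\le Ce^{-\psi_\eps^-},
\]
and again $H\le C$. This proves the first claim. For the second, repeat the argument with $0$ in place of $\psi$ and $A/\eps$ in place of $A$, using $\omega_\eps\ge\eps\omega_Y$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $0<\tau<T$. By \eqref{eq:det} and Propositions~\ref{prop:speed} and~\ref{prop:C2}, the metrics $\omega'$ and $\omega_Y$ are uniformly equivalent for $t\ge\tau$. This holds on all of $Y$ with constants depending on $\eps$. On compact subsets of $X_\reg$ it holds with constants independent of $\eps$.

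Higher estimates follow in both cases by the standard argument. In a coordinate ball, a local potential $f$ of $\omega'$ solves $\dot f=-k/\det(f_{i\bar j})$, where $k$ is $e^{-v+\ell}$ times a fixed smooth positive function. The coefficient $k$ is bounded above and below. It is also uniformly H\"older continuous, because $v$, $\ddc v$, $\dot v$ and $\dot\ell$ are bounded. The operator is concave and uniformly parabolic along the solution. For such equations with H\"older coefficients, the parabolic Evans--Krylov theorem bounds $f$ in $C^{2+\kappa,1+\kappa/2}$, for some $\kappa>0$, on smaller backward cylinders; see \cite{Kry82} and \cite[Section~5]{Chu16}. Differentiating in space and applying Schauder estimates \cite{Lie96}, we get bounds of the same kind for all spatial derivatives of $v$.

First fix $\eps$. If $T_\eps$ were finite, these bounds would make $v_t$ converge smoothly to a K\"ahler potential as $t\to T_\eps$. The flow could then be continued, contradicting maximality. So $T_\eps=\infty$.

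Now let $\eps\to0$. Along a subsequence, $v^\eps$ converges to a function $v$ locally in $C^\infty_xC^1_t(X_\reg\times(0,\infty))$. By \eqref{eq:mueps} and dominated convergence, $L_\eps(v^\eps_t)\to L(v_t)$. Thus $-\dot v\,\MA(v)=\mu_v$ on $X_\reg\times(0,\infty)$, and the bounds of Propositions~\ref{prop:C0} and~\ref{prop:speed} hold for $v$. Set $v_0:=u_0$. Integrating the speed estimate for $v^\eps$ and passing to the limit gives, on $X_\reg$,
\begin{equation}\label{eq:time}
|v_t-v_s|\le C\bigl|t^{1/(n+1)}-s^{1/(n+1)}\bigr|,\qquad s,t\in[0,T].
\end{equation}
Each $v_t$ is bounded and $\omega$-psh on $Y\setminus Z$, so it extends to an element of $\cB$. The lower bound on $-\dot v$ gives $\MA(v_t)\le C\mu$. Hence $v_t$ is continuous on $X$, by Theorem~\ref{thm:facts}(e), and \eqref{eq:time} holds on all of $X$. Therefore $u:=v+t$ satisfies \eqref{eq:class} and \eqref{eq:flow}.
\end{proof}

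\section{Uniqueness and convergence}\label{sec:convergence}

We prove one inequality, Proposition~\ref{prop:evi}, and deduce the rest of Theorem~\ref{thm:main} from it. We normalize $E(u_0)=0$. By Lemma~\ref{lem:monotone}, every solution then stays in
\[
\cB^0:=\{a\in\cB:\ E(a)=0\},
\]
and $D=L$ on this set.

\subsection{Rooftop envelopes}
The first estimate below is a one-sided form of the differentiation of $E\circ P$ in \cite{BB10}. The second is a case of Darvas' contraction property \cite{Dar17}.

\begin{lemma}\label{lem:roof}
Let $a,a',b\in\cB$ with $a\le a'$. Then
\begin{align}
E(P(a',b))-E(P(a,b))&\le\int_{\{P(a,b)=a\}}(a'-a)\MA(a),\label{eq:roof1}\\
E(P(a',b))-E(P(a,b))&\le E(a')-E(a).\label{eq:roof2}
\end{align}
\end{lemma}

\begin{proof}
Write $P=P(a,b)$ and $P'=P(a',b)$, so that $P\le P'$. By \eqref{eq:concave}, $E(P')-E(P)\le\int(P'-P)\MA(P)$. By Theorem~\ref{thm:facts}(a), $\MA(P)$ is carried by $\{P=a\}\cup\{P=b\}$. On the second set, $P'=P$. On the first, $P'-P\le a'-a$, and $\MA(P)\le\MA(a)$ by Theorem~\ref{thm:facts}(b). This proves \eqref{eq:roof1}.

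Now put $a_s=a+s(a'-a)$. Apply \eqref{eq:roof1} to the pairs $a_{j/N}\le a_{(j+1)/N}$, enlarge the domain of integration to $X$, and sum over $0\le j<N$. The result is a Riemann sum for $\int_0^1\int(a'-a)\MA(a_s)\,ds=E(a')-E(a)$. Letting $N\to\infty$ gives \eqref{eq:roof2}.
\end{proof}

\begin{lemma}\label{lem:contact}
Let $a,b\in\cB$ and $R\ge\|a-b\|_\infty$. Then
\[
\int_{-R}^R\mu_a\bigl(\{P(a,b+\tau)=a\}\bigr)\,d\tau\le R+L(b)-L(a).
\]
\end{lemma}

\begin{proof}
Put $P_\tau:=P(a,b+\tau)$ and, as in \cite{DR16}, take the Legendre transform
\[
\gamma_s:=\max_{|\tau|\le R}(P_\tau-s\tau),\qquad s\in[0,1].
\]
Since $\|P_\tau-P_{\tau'}\|_\infty\le|\tau-\tau'|$, this is a uniform limit of maxima over finite sets of $\tau$. So $\gamma_{\mathrm{Re}\,z}(x)$ is $\omega$-psh in $(x,z)$. It is also convex and $R$-Lipschitz in $s$. From $P_\tau\le\min(a,b+\tau)$, $P_R=a$ and $P_{-R}=b-R$ we get $\gamma_0=a$ and $\gamma_1=b$.

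Let $g$ be the right derivative of $\gamma_s$ at $s=0$, so that $|g|\le R$. By dominated convergence and Theorem~\ref{thm:ding}(b),
\[
\int g\,\mu_a=\frac d{ds}\Big|_{s=0^+}L(\gamma_s)\le L(b)-L(a).
\]
If $|\tau|\le R$ and $P_\tau(x)=a(x)$, then $\gamma_s(x)\ge a(x)-s\tau$ for all $s$, and so $\tau\ge-g(x)$. For fixed $x$, the set of such $\tau$ therefore has measure at most $R+g(x)$. The claim follows from Fubini's theorem.
\end{proof}

\begin{definition}
For $a,b\in\cB^0$ and $\tau\in\mathbb R$, set
\[
q_{a,b}(\tau):=\min(0,\tau)-E\bigl(P(a,b+\tau)\bigr),\qquad
Q(a,b):=\int_{\mathbb R}q_{a,b}(\tau)\,d\tau,\qquad
\delta(a,b):=q_{a,b}(0).
\]
\end{definition}

For $\tau\ge0$ we have
\[
q_{a,b}(\tau)=-E(P(a,b+\tau)),\qquad q_{a,b}(-\tau)=-E(P(a+\tau,b)).
\]
It follows that $0\le q_{a,b}\le\delta(a,b)$, that $q_{a,b}$ is $1$-Lipschitz, and that $q_{a,b}(\tau)=0$ for $|\tau|\ge\|a-b\|_\infty$. It also follows that $Q$ is symmetric and continuous for the sup norm. The Lipschitz bound gives
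\begin{equation}\label{eq:square}
Q(a,b)\ge\int_{|\tau|\le\delta(a,b)}q_{a,b}(\tau)\,d\tau\ge\delta(a,b)^2 .
\end{equation}
The number $2\delta(a,b)$ is the distance $d_1(a,b)$ of \cite{Dar15}, and the midpoint argument below is taken from that paper.

\begin{lemma}\label{lem:Q}
For $a,b,b'\in\cB^0$ and $c:=\|b-b'\|_\infty$, we have
\begin{gather}
\frac1{2^{n+1}(n+1)}\int|a-b|\,\MA(b)\le\delta(a,b)\le E(\max(a,b)),\label{eq:delta}\\
Q(a,b')-Q(a,b)\ge\delta(a,b')^2-2\bigl(\delta(a,b')+c\bigr)\,\delta(a,b).\label{eq:opial}
\end{gather}
\end{lemma}

\begin{proof}
Let $P=P(a,b)$ and $m=(a+b)/2$. Then $m-P\ge|a-b|/2$ and $\MA(m)\ge2^{-n}\MA(b)$. Apply \eqref{eq:concave} to $(m,P)$, and then \eqref{eq:ordered} to $(a,P)$ and $(b,P)$. This gives
\[
2^{-n-1}\int|a-b|\,\MA(b)\le\int(m-P)\MA(m)\le\int(m-P)\MA(P)\le(n+1)\,\delta(a,b).
\]
The upper bound in \eqref{eq:delta} is \eqref{eq:roof2} with $a'=\max(a,b)$.

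For $\tau\ge0$, the inequality $b'\le b+c$ gives $q_{a,b'}(\tau)\ge q_{a,b}(\tau+c)$. For $\tau\le0$, apply \eqref{eq:roof2} to $b+\tau-c\le b'+\tau$. It gives $E(P(a,b'+\tau))\le E(P(a,b+\tau-c))+c$, that is, $q_{a,b'}(\tau)\ge q_{a,b}(\tau-c)$. With $\delta':=\delta(a,b')$, we conclude that
\[
\int_{|\tau|\ge\delta'}q_{a,b'}\ge\int_{|\tau|\ge\delta'+c}q_{a,b}\ge Q(a,b)-2(\delta'+c)\,\delta(a,b).
\]
Adding the bound $\int_{|\tau|\le\delta'}q_{a,b'}\ge\delta'^2$ from \eqref{eq:square} proves \eqref{eq:opial}.
\end{proof}

\subsection{The evolution inequality}

\begin{proposition}\label{prop:evi}
For every solution $u$, every $b\in\cB^0$ and all $0\le s\le t$,
\begin{equation}\label{eq:evi}
Q(u_t,b)-Q(u_s,b)\le(t-s)\bigl(L(b)-L(u_t)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t>0$ and $R>\|u_t-b\|_\infty$. Let $h>0$ be so small that $R-h>\|u_{t-h}-b\|_\infty$. Put $a:=u_t$ and $a':=u_{t-h}+h$. Then $a\le a'$, because $\dot u<1$. We have
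\[
E(P(a,b+\tau))=\min(0,\tau)-q_{u_t,b}(\tau),\qquad
E(P(a',b+\tau))=\min(h,\tau)-q_{u_{t-h},b}(\tau-h).
\]
Both $q$-terms vanish for $\tau\notin[-R,R]$. Integrating \eqref{eq:roof1} over $\tau\in[-R,R]$ therefore gives
\[
Rh-\frac{h^2}2+Q(u_t,b)-Q(u_{t-h},b)\le\int_{-R}^R\int_{\{P(a,b+\tau)=a\}}(a'-a)\MA(a)\,d\tau .
\]
As $h\to0$, the quotient $(a'-a)/h$ stays bounded and tends to $1-\dot u_t$ on $X_\reg$. By \eqref{eq:measures} and Lemma~\ref{lem:contact},
\[
\limsup_{h\to0^+}\frac{Q(u_t,b)-Q(u_{t-h},b)}h\le-R+\int_{-R}^R\mu_a\bigl(\{P(a,b+\tau)=a\}\bigr)\,d\tau\le L(b)-L(u_t).
\]
So the continuous function $t\mapsto Q(u_t,b)-\int_0^t(L(b)-L(u_{t'}))\,dt'$ has nonpositive upper left derivative at every $t>0$. It is therefore nonincreasing. Since $L(u_{t'})\ge L(u_t)$ for $t'\le t$, we obtain \eqref{eq:evi}.
\end{proof}

\begin{corollary}[Uniqueness]\label{cor:unique}
Two solutions $u,u'$ with the same initial value coincide.
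\end{corollary}

\begin{proof}
Apply \eqref{eq:evi} on $[s,s+h]$ twice: to $u$ with $b=u'_{s+h}$, and to $u'$ with $b=u_s$. Adding the results gives
\[
Q(u_{s+h},u'_{s+h})-Q(u_s,u'_s)\le h\bigl(L(u_s)-L(u_{s+h})\bigr).
\]
Summing over a partition of $[0,t]$ with step $h=t/N$, we get $Q(u_t,u'_t)\le\frac tN(L(u_0)-L(u_t))$ for every $N$. Hence $Q(u_t,u_t')=0$. By \eqref{eq:square} and \eqref{eq:delta}, $\int|u_t-u'_t|\,\MA(u'_t)=0$. Since $\MA(u'_t)$ is a positive volume form on $X_\reg$ for $t>0$, it follows that $u_t=u'_t$.
\end{proof}

\subsection{The limit of the flow}
The last step of the next proof follows Opial's classical argument \cite{Opi67}, with \eqref{eq:opial} in place of the Hilbert space identity.

\begin{theorem}\label{thm:convergence}
Let $u$ be a solution. Every $L^1$ limit point of $u_t$ as $t\to\infty$ is a KE potential of energy zero. If $X$ has a KE metric, then $u_t$ converges in $L^1$.
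\end{theorem}

\begin{proof}
\emph{Step 1: limit points are KE.} Taking $s=0$ in \eqref{eq:evi} gives $L(u_t)\le L(b)+Q(u_0,b)/t$ for all $b\in\cB^0$. The functional $D$ is invariant under adding constants, and $\limsup_jD(\max(a,-j))\le D(a)$ for $a\in\cE^1$. So $\inf_{\cB^0}L=\inf_{\cE^1}D$, and hence $L(u_t)\to\inf_{\cE^1}D$.

Suppose that $t_j\to\infty$ and $u_{t_j}\to\phi\in\PSH_\omega$ in $L^1$. Then $\sup u_{t_j}$ is bounded. By Lemma~\ref{lem:skoda} and H\"older's inequality, $e^{-u_{t_j}}$ is bounded in $L^2(\mu)$. Vitali's theorem gives $L(u_{t_j})\to L(\phi)$, and this limit is finite. Upper semicontinuity gives $E(\phi)\ge0$. Therefore
\[
\inf_{\cE^1}D\le D(\phi)=\inf_{\cE^1}D-E(\phi).
\]
Thus $E(\phi)=0$ and $\phi$ minimizes $D$. By Theorem~\ref{thm:ding}(a), $\phi$ is a KE potential. In particular $\phi\in\cB^0$.

\emph{Step 2: limit points exist.} Suppose that $X$ has a KE metric, and let $\phi\in\cB^0$ be any KE potential. Then $L(\phi)\le L(u_t)$, so $Q(u_t,\phi)$ is nonincreasing by \eqref{eq:evi}. Lemma~\ref{lem:volume} gives $\MA(\phi)=\mu_\phi\ge C^{-1}\omega^n$. By \eqref{eq:delta} and \eqref{eq:square},
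\begin{equation}\label{eq:L1}
C_\phi^{-1}\|u_t-\phi\|_{L^1}\le\delta(u_t,\phi)\le Q(u_0,\phi)^{1/2}.
\end{equation}
Hence $\{u_t\}$ is relatively compact in $L^1$.

\emph{Step 3: there is only one limit point.} Suppose that $\phi\ne\phi'$ are two limit points. By Steps 1 and 2, the limit
\[
\Lambda:=\lim_{t\to\infty}\bigl(Q(u_t,\phi')-Q(u_t,\phi)\bigr)
\]
exists. Choose $t_j\to\infty$ with $u_{t_j}\to\phi$. Then $\max(u_{t_j},\phi)\to\phi$ in $L^1$. So \eqref{eq:delta} and the upper semicontinuity of $E$ give $\delta(u_{t_j},\phi)\to0$. By \eqref{eq:L1} for $\phi'$, the numbers $\delta(u_{t_j},\phi')$ are bounded, and their lower limit is at least $C_{\phi'}^{-1}\|\phi-\phi'\|_{L^1}>0$. Now \eqref{eq:opial} gives $\Lambda>0$. Exchanging $\phi$ and $\phi'$ gives $\Lambda<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:existence} together with Corollary~\ref{cor:unique}. Part (ii) follows from Theorem~\ref{thm:convergence}, since KE potentials are continuous on $X$ and smooth on $X_\reg$.
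\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[BB10]{BB10} R.~J. Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem[BBEGZ19]{BBEGZ19} R.~J. Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 27--89.

\bibitem[BEGZ10]{BEGZ10} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[Ber15]{Ber15} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. \textbf{200} (2015), 149--200.

\bibitem[CDL26]{CDL26} J.~Chu, T.~Darvas and Y.~Liu, \emph{The inverse Monge--Amp\`ere flow on klt Fano varieties}, arXiv:2610.36414.

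\bibitem[CHT22]{CHT22} T.~C. Collins, T.~Hisamoto and R.~Takahashi, \emph{The inverse Monge--Amp\`ere flow and applications to K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{120} (2022), 51--95.

\bibitem[Chu16]{Chu16} J.~Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1410.3354.

\bibitem[Dar15]{Dar15} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. \textbf{285} (2015), 182--219.

\bibitem[Dar17]{Dar17} T.~Darvas, \emph{The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. \textbf{139} (2017), 1275--1313.

\bibitem[DDL23]{DDL23} T.~Darvas, E.~Di Nezza and C.~H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem[DGL21]{DGL21} E.~Di Nezza, V.~Guedj and C.~H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. \textbf{96} (2021), 389--419.

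\bibitem[Din88]{Din88} W.-Y. Ding, \emph{Remarks on the existence problem of positive K\"ahler--Einstein metrics}, Math. Ann. \textbf{282} (1988), 463--471.

\bibitem[DR16]{DR16} T.~Darvas and Y.~A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016), 773--796.

\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem[GT23]{GT23} V.~Guedj and A.~Trusiani, with S.~Boucksom, \emph{K\"ahler--Einstein metrics with positive curvature near an isolated log terminal singularity}, arXiv:2306.07900.

\bibitem[GZ17]{GZ17} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[Kle26]{Kle26} N.~Klemyatin, \emph{A priori estimates for parabolic Monge--Amp\`ere equations on Fano manifolds}, arXiv:2612.05726.

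\bibitem[Ko{\l}98]{Kol98} S.~Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[Kry82]{Kry82} N.~V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem[Lie96]{Lie96} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[Opi67]{Opi67} Z.~Opial, \emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. \textbf{73} (1967), 591--597.

\bibitem[P\u au08]{Pau08} M.~P\u aun, \emph{Regularity properties of the degenerate Monge--Amp\`ere equations on compact K\"ahler manifolds}, Chin. Ann. Math. Ser. B \textbf{29} (2008), 623--630.

\bibitem[Sz\'e14]{Sze14} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

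\bibitem[Tia87]{Tia87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tso85]{Tso85} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem[Xia21]{Xia21} M.~Xia, \emph{On sharp lower bounds for Calabi type functionals and destabilizing properties of gradient flows}, Anal. PDE \textbf{14} (2021), 1951--1976.

\bibitem[Yao26]{Yao26} Y.~Yao, \emph{Smooth convergence of the inverse Monge--Amp\`ere flow on Fano manifolds}, arXiv:2612.03687.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
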